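\documentclass{llncs}

\usepackage{amsmath,amssymb}

\spnewtheorem{clm}{Claim}{\bfseries}{\itshape}

\newcommand{\SW}{\mathsf{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\STAB}{\mathrm{STAB}}
\newcommand{\prices}{\mathbf{p}}
\newcommand{\allocs}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds on Welfare Approximation\\ by Stable Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine how much social welfare item prices can guarantee in a market with $m$ indivisible items and submodular buyers.
Prices are stable if all buyers can receive utility-maximizing sets at the same time; some items may remain unsold.
Feldman, Gravin and Lucier showed that stable prices can lose a factor of $\Omega(\sqrt m)$ of the optimal welfare.
We show that the worst-case loss is exactly $(m+1)/3$, for every $m\ge 4$ and every number $n\ge2$ of buyers.
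The lower bound uses two buyers with coverage valuations, for whom no stable outcome sells more than three items.
This answers in the negative the question of whether coverage valuations admit a constant approximation.
The matching upper bound rests on a structural fact: when buyers are submodular, out of any four items at least three can be sold together at stable prices.
\end{abstract}

\section{Introduction}

A seller who owns a collection of indivisible goods can try to allocate them by posting one price per item and letting each buyer choose what to purchase. For this to work without rationing, the buyers' favorite bundles must be compatible with each other. Prices with this property are called \emph{stable}. The seller is allowed to keep items, so stable prices always exist: she can make everything too expensive. The issue is how much welfare they can support.

Two cases are well understood. If the valuations satisfy the gross substitutes condition, then a Walrasian equilibrium exists, and stable prices support an optimal allocation~\cite{KC82}. If the valuations are fractionally subadditive (XOS), then stable prices may lose a factor linear in the number $m$ of items~\cite{FGL13}.

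Submodular valuations lie between these two classes. Feldman, Gravin and Lucier~\cite{FGL15} proved that two submodular buyers can force a loss of $\Omega(\sqrt m)$. On the other side, selling the single most valuable item gives an $m$-approximation. To our knowledge the gap between $\sqrt m$ and $m$ has remained open. The same authors asked whether natural subclasses of submodular valuations, such as coverage valuations, admit a constant approximation.

In this work we find the exact approximation ratio, for submodular valuations and for coverage valuations.

\subsection{Our results}

\noindent{\bf Main Result:}
{\em Let $m\ge4$. Every market with $m$ items and submodular buyers has a stable outcome that is an $\frac{m+1}{3}$-approximation to the optimal social welfare. No smaller factor can be guaranteed, even for two buyers with coverage valuations.}

\vspace{0.1in}

The lower bound is Theorem~\ref{thm:lower} and the upper bound is Theorem~\ref{thm:upper}. The remaining values of $m$ are settled as well: the ratio is $3/2$ for $m=3$, and there is no loss for $m\le 2$.

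In the lower bound instance, every stable outcome sells at most three items, however large $m$ is. The instance of~\cite{FGL15} limits the seller to $O(\sqrt m)$ items. A variant of our instance has ratio arbitrarily close to $m/3$ although one of its two buyers has a gross substitutes valuation. Since revenue is at most welfare in a stable outcome, the lower bounds also apply to revenue measured against the optimal welfare.

For XOS valuations the worst-case ratio is $m/2$ (see Appendix~\ref{app:xos}). Thus submodularity does improve the guarantee, but only by a factor of about $3/2$.

\vspace{0.1in}\noindent{\it Techniques.}
Our lower bound borrows two ideas. From~\cite{FGL15} we take the idea of placing the obstruction in a negligible part of the valuations, which suffices because any integrality gap in the configuration LP rules out stable prices. From the XOS example of~\cite{FGL13} we take the shape of the fractional solution, in which one buyer mixes a single item with a very large bundle. That example is symmetric, and symmetric submodular valuations are gross substitutes~\cite{GS99}. We replace symmetry by a hierarchy of scales: whichever set the seller offers, its first item is a much stronger substitute for the other items than they are for each other. The same obstruction therefore appears in every set of four or more items.

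For the upper bound we take four items, reduce the supply of each to $3/4$, and allow only bundles of at most two items. The dual of the resulting LP provides prices. We then round the primal solution, and use submodularity to remove the restriction on bundle sizes.

\subsection{Related work}

Stable item pricing is closely related to envy-free pricing, whose algorithmic study began with Guruswami et al.~\cite{GHKKKM05} and has focused on revenue. Cheung and Swamy~\cite{CS08} derive envy-free prices for single-minded buyers from the dual of a welfare LP with reduced supplies. Our upper bound obtains its prices in the same spirit.

If all items must be sold, a stable outcome is a Walrasian equilibrium. Its existence was studied in~\cite{KC82,BM97,GS99}. The welfare of stable outcomes with unsold items was considered in~\cite{FGL13}, where the submodular case was posed as a problem. The closest work to ours is~\cite{FGL15}. Besides the $\Omega(\sqrt m)$ bound, it treats single-minded buyers and gives a $4$-approximation for two budget-additive buyers.

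Other relaxations of Walrasian equilibrium have much better guarantees. If the seller may bundle items before pricing them, half of the optimal welfare can be supported for arbitrary valuations~\cite{FGL13}. Dobzinski et al.~\cite{DFTW15} study bundling when the market must clear. Like us, they use the fact that submodular markets with two items have Walrasian equilibria. Fu, Kleinberg and Lavi~\cite{FKL12} weaken the optimality requirement on the buyers, and obtain a $2$-approximation for submodular valuations.

\section{Model and Preliminaries}
\label{sec:model}

We use the model of~\cite{FGL15}. There is a set $M=\{1,\dots,m\}$ of items, and there are $n\ge2$ buyers. Buyer $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. We write $v_i(j\mid S)=v_i(S\cup\{j\})-v_i(S)$.

An \emph{allocation} $\allocs=(X_1,\dots,X_n)$ consists of pairwise disjoint sets of items, and its welfare is $\SW(\allocs)=\sum_i v_i(X_i)$. For $K\subseteq M$, let $\OPT(K)$ be the largest welfare of an allocation that uses only items of $K$, and let $\OPT=\OPT(M)$.

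Given prices $\prices$, write $p(S)=\sum_{j\in S}p_j$. The utility of buyer $i$ for $S$ is $u_i(S,\prices)=v_i(S)-p(S)$, and she \emph{demands} the sets that maximize it. A pair $(\allocs,\prices)$ with $\prices\ge0$ is a \emph{stable outcome} if every buyer $i$ demands $X_i$. We denote by $\STAB$ the largest welfare of a stable outcome. The approximation ratio of an instance is $\OPT/\STAB$.

A set $K\subseteq M$ is \emph{sellable} if some stable outcome has $\bigcup_iX_i=K$.

\subsection{Characterization}

A \emph{fractional allocation of $K$} is a collection of weights $y_{i,S}\ge0$, for $S\subseteq K$, such that
\[
\sum_{S}y_{i,S}=1\ \text{ for every buyer } i,
\qquad
\sum_i\sum_{S\ni j}y_{i,S}=1\ \text{ for every } j\in K .
\]
Its welfare is $\SW(y)=\sum_{i,S}y_{i,S}\,v_i(S)$. Bikhchandani and Mamer~\cite{BM97} characterized Walrasian equilibria in terms of fractional allocations. We need only the following standard facts.

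\begin{lemma}\label{lem:basic}
Let $K\subseteq M$.
\begin{enumerate}
\item[(a)] If $(\allocs,\prices)$ is stable and $\bigcup_iX_i=K$, then $\SW(\allocs)\ge\SW(y)$ for every fractional allocation $y$ of $K$. In particular, $\SW(\allocs)=\OPT(K)$.
\item[(b)] Suppose there are a partition $(X_1,\dots,X_n)$ of $K$ and real prices on $K$ such that each $X_i$ maximizes the utility of buyer $i$ among the subsets of $K$. Then $K$ is sellable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), multiply $v_i(X_i)-p(X_i)\ge v_i(S)-p(S)$ by $y_{i,S}$ and sum over $i$ and $S$. The prices add up to $p(K)$ on both sides. The second assertion follows because, by monotonicity, $\OPT(K)$ is attained by a partition of $K$.

For (b), every $j\in K$ is missing from some $X_i$, since $n\ge2$. That buyer does not gain by adding $j$, so $p_j\ge0$ by monotonicity. Pricing each item outside $K$ above $\max_iv_i(M)$ gives a stable outcome.\qed
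\end{proof}

\subsection{Valuation Classes}

\begin{itemize}
\item $v$ is \emph{submodular} if $v(j\mid T)\le v(j\mid S)$ whenever $S\subseteq T$ and $j\notin T$.
\item $v$ is a \emph{coverage} valuation if each item covers a subset of a finite universe of nonnegatively weighted elements, and $v(S)$ is the total weight covered by the items of $S$.
\item $v$ is \emph{XOS} if it is a maximum of finitely many nonnegative additive functions.
\item $v$ is \emph{gross substitutes} if, whenever $S$ is demanded at $\prices$ and $\prices'\ge\prices$, some set demanded at $\prices'$ contains every $j\in S$ with $p'_j=p_j$.
\end{itemize}

Coverage valuations and gross substitutes valuations are submodular, and submodular valuations are XOS; see~\cite{GS99,LLN06}. We use one published theorem in the upper bound: if all valuations are gross substitutes, then $M$ is sellable~\cite{KC82}.

\section{Submodular Valuations: A Lower Bound}
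\label{sec:lower}

We first show that two coverage buyers can prevent the seller from selling more than three items.

\begin{theorem}\label{thm:lower}
For every $m\ge3$ and $\eps>0$ there is an instance with $m$ items and two buyers with coverage valuations, in which every stable outcome allocates at most three items and
\[
\OPT>\Big(\frac{m+1}{3}-\eps\Big)\cdot\STAB .
\]
\end{theorem}

\begin{proof}
We begin with the idea. Both valuations consist of the same large additive function plus a small correction. The additive part determines the welfare, and the corrections determine which sets are sellable.

Suppose the seller offers a set $K$ whose first item is $a$. The correction of buyer~2 makes her take exactly two items. The correction of buyer~1 gives her a bonus for holding $a$ alone, and the bonus disappears once she holds any further item. If $|K|\ge4$, an integral allocation cannot please both buyers, because buyer~1 must absorb the items that buyer~2 leaves. A fractional allocation does better: buyer~1 sometimes receives $\{a\}$ and otherwise receives $K\setminus\{a\}$. This already gives the ratio $m/3$. To reach $(m+1)/3$, we let the last item count as two.

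We now give the construction. Assign \emph{sizes} $s_j=1$ for $j<m$ and $s_m=2$, and write $s(S)=\sum_{j\in S}s_j$. Thus $s(M)=m+1$. Let $w_j=m^{4(m-j)}$ and $W=w_1$. Define
\begin{align*}
f_1(S)&=\sum_{j\in S}w_j\cdot\big(1-|\{k\in S: k>j\}|\big),\\
f_2(S)&=W\cdot s(S)\cdot\big(4-s(S)\big).
\end{align*}
For a parameter $L\ge 2mW$, the valuations are
\[
v_i(S)=L\cdot s(S)+f_i(S),\qquad i=1,2 .
\]
In $f_1(S)$, only the last item of $S$ contributes a positive term. Hence
\begin{equation}\label{eq:f1}
-m^2\,w_{\min S}\ \le\ f_1(S)\ \le\ w_{\max S}\qquad\text{for every } S\ne\emptyset .
\end{equation}
Since sizes are integers, we also have
\begin{equation}\label{eq:f2}
f_2(S)=4W\ \text{ if } s(S)=2,\qquad f_2(S)\le 3W\ \text{ otherwise.}
\end{equation}

\begin{clm}\label{cl:coverage}
Both $v_1$ and $v_2$ are coverage valuations. In particular, they are monotone and submodular.
\end{clm}

\begin{proof}
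Consider a function
\[
v(S)=\sum_{j\in S}c_j-\sum_{\{j,k\}\subseteq S}e_{jk},
\]
where $e_{jk}=e_{kj}\ge0$ for $j\ne k$, and $c_j\ge\sum_{k\ne j}e_{jk}$ for all $j$. Such a function is a coverage valuation. Indeed, for each pair $\{j,k\}$ create an element of weight $e_{jk}$ covered by $j$ and $k$. For each $j$ create an element of weight $c_j-\sum_{k\neq j}e_{jk}$ covered only by $j$.

The function $v_1$ has this form with $c_j=Ls_j+w_j$ and $e_{jk}=w_{\min\{j,k\}}$. Here $\sum_{k\ne j}e_{jk}\le mW\le c_j$.

The function $v_2$ has this form with $c_j=Ls_j+Ws_j(4-s_j)$ and $e_{jk}=2Ws_js_k$. Here $\sum_{k\ne j}e_{jk}=2Ws_j(m+1-s_j)\le 2mWs_j\le c_j$.\qed
\end{proof}

\begin{clm}\label{cl:gap}
If $s(K)\ge4$, then $K$ has a fractional allocation whose welfare exceeds that of every partition of $K$ between the two buyers.
\end{clm}

\begin{proof}
Let $a=\min K$. Since $|K|\ge3$, we have $a<m$ and $s_a=1$.

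Consider a partition $\allocs=(X_1,X_2)$ of $K$. If $s(X_2)\ne2$, then \eqref{eq:f1} and \eqref{eq:f2} give $f_1(X_1)+f_2(X_2)\le W+3W$. If $s(X_2)=2$, then $s(X_1)\ge2$. So $X_1$ contains an item larger than $a$, and \eqref{eq:f1} gives $f_1(X_1)\le w_{a+1}$. In both cases,
\begin{equation}\label{eq:integral}
\SW(\allocs)\le L\cdot s(K)+4W+w_{a+1}.
\end{equation}

We next construct the fractional allocation. Split $K\setminus\{a\}$ into two sets $Z$ and $J$, as follows. If $m\in K$, let $Z=\{m\}$. Otherwise let $Z$ consist of any two items of $K\setminus\{a\}$. Then $s(Z)=2$, and $J$ consists of $t=s(K)-3$ items of size one, where $1\le t\le m-2$. Set
\begin{align*}
y_{1,\{a\}}&=\frac1{t+1}, & y_{1,K\setminus\{a\}}&=\frac{t}{t+1},\\
y_{2,Z}&=\frac1{t+1}, & y_{2,\{a,j\}}&=\frac1{t+1}\quad\text{for each } j\in J,
\end{align*}
and let all other weights be zero. The weights of each buyer sum to one. Item $a$ receives weight $\frac1{t+1}$ from buyer~1 and $\frac t{t+1}$ from buyer~2. Every other item of $K$ receives $\frac t{t+1}$ from buyer~1 and $\frac1{t+1}$ from buyer~2. So $y$ is a fractional allocation of $K$.

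Every set used by buyer~2 has size two. Using \eqref{eq:f1}, \eqref{eq:f2} and $f_1(\{a\})=w_a=m^4w_{a+1}$, we obtain
\begin{align*}
\SW(y)&=L\cdot s(K)+4W+\frac{w_a}{t+1}+\frac{t}{t+1}\,f_1(K\setminus\{a\})\\
&\ge L\cdot s(K)+4W+(m^3-m^2)\,w_{a+1}.
\end{align*}
This is strictly larger than the bound in \eqref{eq:integral}.\qed
\end{proof}

By Claim~\ref{cl:gap} and Lemma~\ref{lem:basic}(a), every sellable set $K$ has $s(K)\le3$, and so has at most three items. Since $f_1\le W$ and $f_2\le4W$, it follows that $\STAB\le3L+5W$. On the other hand, $\OPT\ge v_1(M)\ge(m+1)L-m^2W$. Therefore
\[
\frac{\OPT}{\STAB}\ \ge\ \frac{(m+1)L-m^2W}{3L+5W},
\]
and the right-hand side tends to $(m+1)/3$ as $L\to\infty$. This completes the proof of Theorem~\ref{thm:lower}.\qed
\end{proof}

The theorem extends to every $n\ge2$ by adding buyers whose valuation is zero. In a stable outcome such buyers hold only items of price zero, and these can be passed to buyer~1 without affecting stability.

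\begin{remark}
Take the instance with $m+1$ items and delete the last item. Then $v_2$ is a concave function of $|S|$, and is therefore gross substitutes~\cite{GS99}. Claim~\ref{cl:gap} still excludes every set of four or more items, so the ratio tends to $m/3$ as $L\to\infty$. A linear loss thus requires only one buyer who is not gross substitutes.
\end{remark}

\begin{remark}\label{rem:three}
For $m=3$, use the valuations $L|S|+f_i(S)$ with $L\ge4mW$. The proofs of both claims still apply, so $M$ is not sellable. The ratio tends to $3/2$ as $L\to\infty$.
\end{remark}

\section{Submodular Valuations: A Matching Upper Bound}
\label{sec:upper}

We now show that the instance of Section~\ref{sec:lower} is the worst possible. Throughout this section all valuations are submodular, and the number of buyers is arbitrary.

\begin{theorem}\label{thm:upper}
Every instance with $m\ge4$ items and submodular buyers has a stable outcome with welfare at least $\frac{3}{m+1}\cdot\OPT$.
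\end{theorem}

The proof combines two facts: any two items are sellable, and any four items contain a sellable set of at least three. The first fact is well known (see, e.g.,~\cite{DFTW15}).

\begin{lemma}\label{lem:two}
Every set of two items is sellable.
\end{lemma}

\begin{proof}
By~\cite{KC82} and Lemma~\ref{lem:basic}(b), it suffices to check that a submodular valuation $v$ on two items $a,b$ is gross substitutes. The only nontrivial case is that $b$ belongs to a demanded set $S$ and only the price of $a$ increases. If $S=\{b\}$, then $S$ remains demanded. If $S=\{a,b\}$, then $p_b\le v(b\mid\{a\})\le v(\{b\})$. Adding $b$ then never lowers the utility, so some demanded set contains $b$.\qed
\end{proof}

The second fact requires some preparation. Fix a set $Q$ of items and real prices on $Q$. We call $S\subseteq Q$ \emph{$2$-optimal} for buyer $i$ if $|S|\le2$ and $S$ maximizes her utility among the subsets of $Q$ with at most two items. If such a set has at most one item, then adding a single item to it does not increase the utility. By submodularity, neither does adding several. That is,
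\begin{equation}\label{eq:superset}
\begin{gathered}
\text{if $S$ is $2$-optimal for buyer $i$ and $|S|\le1$, then}\\
u_i(T,\prices)\le u_i(S,\prices)\quad\text{for all } S\subseteq T\subseteq Q .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:three}
Let $X_1,\dots,X_n$ be pairwise disjoint, with $X_i$ being $2$-optimal for buyer $i$. If $K=\bigcup_iX_i$ has exactly three items, then $K$ is sellable.
\end{lemma}

\begin{proof}
In this proof, ``optimal'' means utility-maximizing among the subsets of $K$. If every $X_i$ is optimal, we are done by Lemma~\ref{lem:basic}(b).

Otherwise some buyer, say buyer~1, strictly prefers $K$ to her set. By \eqref{eq:superset} she holds two items, say $X_1=\{a,b\}$. The third item $c$ is held by another buyer, say buyer~2, and all remaining buyers hold nothing. Again by \eqref{eq:superset}, the sets $X_2,\dots,X_n$ are optimal. Raise all three prices by
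\[
\lambda=\min\big\{u_1(K,\prices)-u_1(X_1,\prices),\ u_2(\{c\},\prices)\big\}\ \ge\ 0,
\]
and call the new prices $\prices'$.

The empty set remains optimal for buyers $3,\dots,n$. Buyer~2 loses $\lambda$ on $\{c\}$, loses at least $\lambda$ on every other nonempty set, and still has nonnegative utility. So $\{c\}$ remains optimal for her.

For buyer~1, the set $X_1$ is still the best pair, and $u_1(K,\prices')\ge u_1(X_1,\prices')$ by the choice of $\lambda$. Hence $v_1(j\mid K\setminus\{j\})\ge p'_j$ for every $j\in K$. By submodularity, adding an item of $K$ never lowers her utility, so $K$ is optimal for her at $\prices'$.

If $\lambda$ equals the first term of the minimum, then $X_1$ is also optimal for buyer~1 at $\prices'$, and we keep the allocation. If $\lambda$ equals the second term, then the empty set is also optimal for buyer~2, and we give $K$ to buyer~1. In both cases Lemma~\ref{lem:basic}(b) applies.\qed
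\end{proof}

The next lemma is the main step of the upper bound.

\begin{lemma}\label{lem:four}
Every set $Q$ of four items contains a sellable set of at least three items.
\end{lemma}

\begin{proof}
We find prices by solving an LP in which the total supply is three. We then show that the LP solution contains disjoint $2$-optimal sets that cover exactly three items, except in one configuration. In that configuration all of $Q$ is sellable.

\vspace{0.1in}\noindent{\bf Step 1: prices.}
Consider the following LP, with a variable $x_{i,S}\ge0$ for each buyer $i$ and each $S\subseteq Q$ with $|S|\le2$:
\begin{align*}
\max\quad&\sum_{i,S}v_i(S)\,x_{i,S}\\
\text{s.t.}\quad&\sum_Sx_{i,S}=1&&\text{for every buyer } i,\\
&\sum_i\sum_{S\ni j}x_{i,S}=\tfrac34&&\text{for every } j\in Q .
\end{align*}
It is feasible: give buyer~1 a uniformly random pair, buyer~2 a uniformly random singleton, and the others nothing. Among the optimal solutions, let $x$ maximize the total weight on singletons. The \emph{support} of buyer $i$ consists of the sets $S$ with $x_{i,S}>0$.

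An optimal dual solution consists of real numbers $\pi_i$ and $p_j$ with $\pi_i\ge v_i(S)-p(S)$ for all $i$ and all $|S|\le2$. By complementary slackness, equality holds on the supports. Thus, at the prices $\prices$, every set in the support of a buyer is $2$-optimal for her.

No support contains both $\emptyset$ and a pair $\{j,k\}$. Otherwise we could move a small equal weight from $\emptyset$ to $\{j\}$ and from $\{j,k\}$ to $\{k\}$. This preserves feasibility, does not lower the objective (by submodularity), and increases the weight on singletons.

Call a buyer \emph{heavy} if her support contains a pair, and \emph{light} otherwise. For a heavy buyer $i$, let $q_i>0$ be her total weight on pairs. The rest of her weight is on singletons. Let $\ell$ be the total weight of the light buyers on singletons. Summing the item constraints gives
\begin{equation}\label{eq:total}
\ell+\sum_{i\text{ heavy}}(1+q_i)=3 .
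\end{equation}
In particular, there are at most two heavy buyers.

\vspace{0.1in}\noindent{\bf Step 2: merging the light buyers.}
The numbers $z_{ij}=x_{i,\{j\}}$, for light $i$ and $j\in Q$, satisfy
\[
z\ge0,\qquad\sum_jz_{ij}\le1,\qquad\sum_iz_{ij}\le1,\qquad\lfloor\ell\rfloor\le\sum_{i,j}z_{ij}\le\lceil\ell\rceil .
\]
These constraints describe flows in a network with integer bounds, so they define an integral polytope. Hence there is a random matching between light buyers and items that contains each edge $(i,j)$ with probability $x_{i,\{j\}}$ and always has $\lfloor\ell\rfloor$ or $\lceil\ell\rceil$ edges. Let $R$ be the set of matched items, so that $\mathbb E|R|=\ell$.

Say that a value of a random set is \emph{possible} if it has positive probability. A light buyer who is unmatched with positive probability has $\emptyset$ in her support. Therefore every possible value of $R$ can be divided among the light buyers so that each receives a set from her support.

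If there is no heavy buyer, then $|R|=3$ by \eqref{eq:total}, and Lemma~\ref{lem:three} finishes the proof. Otherwise we define three random sets.
\begin{itemize}
\item If there are two heavy buyers, say 1 and 2, let $T_k$ have distribution $(x_{k,S})_S$ for $k=1,2$, and let $T_3=R$. Here $\ell=1-q_1-q_2$.
\item If there is one heavy buyer, say 1, let $T_1$ have distribution $(x_{1,S})_S$, and let $T_2=R$ and $T_3=\emptyset$. Here $\ell=2-q_1$, and we put $q_2=1-q_1$.
\end{itemize}
In both cases $q_1>0$ and $q_1+q_2\le1$. For $k=1,2$, the set $T_k$ is a pair with probability $q_k$ and a singleton otherwise. The set $T_3$ is a singleton with probability $1-q_1-q_2$ and empty otherwise. Every item $j\in Q$ has \emph{load} $\sum_{k=1}^3\Pr[j\in T_k]$ equal to $3/4$.

A \emph{selection} is a choice of pairwise disjoint possible values of $T_1$, $T_2$ and $T_3$. Every selection yields disjoint $2$-optimal sets for all the buyers. By Lemma~\ref{lem:three}, we may therefore assume that
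\begin{equation}\label{eq:none}
\text{no selection covers exactly three items.}
\end{equation}

\vspace{0.1in}\noindent{\bf Step 3: the exceptional configuration.}
For $k=1,2$, let $A_k$ be the set of items $j$ such that $\{j\}$ is a possible value of $T_k$. Since $q_1>0$, the set $A_2$ is nonempty, and $\emptyset$ is a possible value of $T_3$. By \eqref{eq:none}, every possible pair of $T_1$ contains all of $A_2$.

Each item of $A_2$ thus has load at least $q_1$, so $q_1\le3/4$. It follows that $q_2>0$ also in the case of one heavy buyer. The same reasoning now shows that $A_1$ is nonempty and that every possible pair of $T_2$ contains all of $A_1$. In particular, $|A_1|,|A_2|\in\{1,2\}$.

We claim that $A_1\cup A_2=Q$. The total load of the items outside $A_1\cup A_2$ is at most
\[
q_1(2-|A_2|)+q_2(2-|A_1|)+(1-q_1-q_2)\ \le\ 1 ,
\]
so there is at most one such item. Suppose there is one, and call it $e$. Then $|A_1\cup A_2|=3$, and we can choose distinct items from $A_1$ and $A_2$. By \eqref{eq:none}, $\{e\}$ is not a possible value of $T_3$. The load of $e$ therefore comes only from pairs, and
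\[
\tfrac34\le q_1(2-|A_2|)+q_2(2-|A_1|).
\]
Since $|A_1|+|A_2|\ge3$, at most one of the two terms is nonzero. By symmetry assume that it is the first, so that $|A_2|=1$ and $q_1\ge3/4$. The item of $A_2$ then has load at least $q_1+(1-q_2)\ge2q_1>3/4$. This contradiction proves the claim.

\vspace{0.1in}\noindent{\bf Step 4: selling all four items.}
We now know that $A_1$ and $A_2$ are disjoint pairs. Hence $A_2$ is a possible value of $T_1$, and $A_1$ is a possible value of $T_2$. The selection $(A_2,A_1,\emptyset)$ yields a partition of $Q$ in which every buyer receives a $2$-optimal set.

It remains to exclude deviations to sets of three or four items. The support of every buyer contains either $\emptyset$ or two distinct singletons. For a heavy buyer $k$ this holds because $|A_k|=2$. For a light buyer it holds because no singleton has weight above $3/4$.

Now let $T\subseteq Q$ with $|T|\ge3$. The set $T$ misses at most one item of $Q$, so for each buyer it contains a $2$-optimal set with at most one item. By \eqref{eq:superset}, no buyer strictly prefers $T$ to her own set. Lemma~\ref{lem:basic}(b) shows that $Q$ is sellable.\qed
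\end{proof}

We can now prove the upper bound.

\begin{proof}[of Theorem~\ref{thm:upper}]
Let $(O_1,\dots,O_n)$ be an optimal allocation that uses all items. For $j\in O_i$, define $\mu_j=v_i(j\mid\{k\in O_i:k<j\})$. Then $\mu_j\ge0$ and $\sum_j\mu_j=\OPT$. By submodularity, $v_i(O_i\cap K)\ge\sum_{j\in O_i\cap K}\mu_j$ for every $K$. Together with Lemma~\ref{lem:basic}(a), this gives
\begin{equation}\label{eq:weights}
\STAB\ \ge\ \OPT(K)\ \ge\ \sum_{j\in K}\mu_j\qquad\text{for every sellable } K .
\end{equation}
Rename the items so that $\mu_1\ge\mu_2\ge\dots\ge\mu_m$. By Lemma~\ref{lem:two}, we have $\mu_1+\mu_2\le\STAB$. By Lemma~\ref{lem:four} applied to $\{1,2,3,4\}$, we have $\mu_2+\mu_3+\mu_4\le\STAB$. The latter inequality implies $\mu_3+\mu_4\le\frac23\STAB$, and $\mu_j\le\frac13\STAB$ for all $j\ge4$. Therefore
\[
\OPT=\sum_{j}\mu_j\ \le\ \Big(1+\frac23+\frac{m-4}{3}\Big)\STAB\ =\ \frac{m+1}{3}\,\STAB ,
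\]
as required.\qed
\end{proof}

For every $m\ge2$, Lemma~\ref{lem:two} and \eqref{eq:weights} also give $\OPT\le\frac m2\STAB$. Hence there is no loss when $m=2$, and the ratio $3/2$ of Remark~\ref{rem:three} is tight when $m=3$.

\section{Conclusions and Open Problems}

We have determined the worst-case welfare guarantee of stable item prices for submodular buyers. For $m\ge4$ it is $(m+1)/3$. It is the same for two buyers as for any larger number, and the same for coverage valuations as for general submodular valuations. An optimal guarantee is achieved by selling at most four items.

\paragraph{Open problems}
First, our results settle the question of~\cite{FGL15} for coverage valuations, but not for budget-additive valuations. We do not know whether more than two budget-additive buyers always admit a constant approximation.

Second, for fixed $\eps$ our lower bound instance can be written with integers of $O(m\log m)$ bits. It thus has polynomial size, but its weights span an exponential range. It would be interesting to know whether the loss remains linear when all values are integers bounded by a polynomial in $m$.

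\begin{thebibliography}{10}

\bibitem{BM97}
S.~Bikhchandani and J.~W. Mamer.
\newblock Competitive equilibrium in an exchange economy with indivisibilities.
\newblock {\em Journal of Economic Theory}, 74(2):385--413, 1997.

\bibitem{CS08}
M.~Cheung and C.~Swamy.
\newblock Approximation algorithms for single-minded envy-free profit-maximization problems with limited supply.
\newblock In {\em FOCS}, 2008.

\bibitem{DFTW15}
S.~Dobzinski, M.~Feldman, I.~Talgam-Cohen, and O.~Weinstein.
\newblock Welfare and revenue guarantees for competitive bundling equilibrium.
\newblock In {\em WINE}, 2015. arXiv:1406.0576.

\bibitem{FGL13}
M.~Feldman, N.~Gravin, and B.~Lucier.
\newblock Combinatorial Walrasian equilibrium.
\newblock {\em SIAM Journal on Computing}, 45(1):29--48, 2016. Preliminary version in {\em STOC}, 2013.

\bibitem{FGL15}
M.~Feldman, N.~Gravin, and B.~Lucier.
\newblock On welfare approximation and stable pricing.
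\newblock arXiv:1511.02399, 2015.

\bibitem{FKL12}
H.~Fu, R.~Kleinberg, and R.~Lavi.
\newblock Conditional equilibrium outcomes via ascending price processes with applications to combinatorial auctions with item bidding.
\newblock In {\em EC}, 2012.

\bibitem{GS99}
F.~Gul and E.~Stacchetti.
\newblock Walrasian equilibrium with gross substitutes.
\newblock {\em Journal of Economic Theory}, 87(1):95--124, 1999.

\bibitem{GHKKKM05}
V.~Guruswami, J.~D. Hartline, A.~R. Karlin, D.~Kempe, C.~Kenyon, and F.~McSherry.
\newblock On profit-maximizing envy-free pricing.
\newblock In {\em SODA}, 2005.

\bibitem{KC82}
A.~S. Kelso and V.~P. Crawford.
\newblock Job matching, coalition formation, and gross substitutes.
\newblock {\em Econometrica}, 50(6):1483--1504, 1982.

\bibitem{LLN06}
B.~Lehmann, D.~Lehmann, and N.~Nisan.
\newblock Combinatorial auctions with decreasing marginal utilities.
\newblock {\em Games and Economic Behavior}, 55(2):270--296, 2006.

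\end{thebibliography}

\appendix
\section*{APPENDIX}

\section{The ratio for XOS valuations}
\label{app:xos}

For comparison with our main result, we record the exact ratio for XOS valuations. The lower bound is the example of~\cite{FGL13}, up to an additive shift.

\begin{proposition}
For every $m\ge2$, the supremum of $\OPT/\STAB$ over instances with $m$ items and XOS buyers is $m/2$.
\end{proposition}

\begin{proof}
On two items every XOS valuation is submodular, so Lemma~\ref{lem:two} still holds. Let $(O_1,\dots,O_n)$ be an optimal allocation that uses all items. For $j\in O_i$, let $\mu_j$ be the value of $j$ in an additive function that attains the maximum defining $v_i(O_i)$. Then $\sum_j\mu_j=\OPT$ and \eqref{eq:weights} holds. Selling the two items with the largest $\mu_j$ gives $\STAB\ge\frac2m\OPT$.

For the lower bound, fix $0<\delta<\frac1{2(m-1)}$. For $S\neq\emptyset$, let $g_1(S)=\frac12-\delta$ and $g_2(S)=\max\{1,|S|/2\}$, and let $g_1(\emptyset)=g_2(\emptyset)=0$. The valuations $v_i(S)=L|S|+g_i(S)$ are XOS.

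Let $K$ have $k\ge3$ items. Every partition of $K$ has welfare at most $Lk+k/2$. Now give buyer~1 each singleton of $K$ with weight $\frac1k$. Give buyer~2 each singleton with weight $\frac1{k(k-1)}$, and $K$ with weight $\frac{k-2}{k-1}$. This is a fractional allocation of $K$ with welfare $Lk+\frac k2+\frac1{2(k-1)}-\delta$, which is larger. By Lemma~\ref{lem:basic}(a), at most two items can be sold, so the ratio tends to $m/2$ as $L\to\infty$.\qed
\end{proof}

\end{document}
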